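\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\topp}{top}
\newcommand{\TB}{\textnormal{\textsc{TruncatedBucklin}}}
\newcommand{\PV}{\textnormal{\textsc{PluralityVeto}}}
\newcommand{\DR}{\textnormal{\textsc{DominationRoot}}}

\title{Metric Distortion under Limited Information:\\ Short Proofs and a Tight Bound for Top-$k$ Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostides, Fotakis, and Patsilinakos proved that a deterministic mechanism can achieve metric distortion $6m/k+1$ when each voter ranks only her favorite $k$ out of $m$ candidates. We give a half-page proof of this theorem that uses only the pigeonhole principle and the triangle inequality. The mechanism is Bucklin's rule with a quota of one third, stopped at position $k$. The proof yields the stronger bound $\max\{7,\,2m/k-1\}$, which equals Kempe's lower bound whenever $m\ge 4k$.

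We also give short proofs of the two other headline theorems of the same paper: a sample of $\mathcal O(m/\epsilon^2)$ voters suffices for distortion $3+\epsilon$ with high probability, and $m-1$ pairwise comparisons suffice for distortion $2\lceil\log_2 m\rceil+1$. The only external result used in the three proofs is Hoeffding's inequality.
\end{abstract}

\section{Introduction}

A ballot records which candidates a voter prefers, but not by how much. The \emph{distortion} of a voting rule, defined by Procaccia and Rosenschein~\cite{PR06}, is the worst-case price of this omission. In the metric model of Anshelevich et al.~\cite{ABP15}, voters and candidates are points of an unknown metric space, each voter ranks the candidates by distance, and the aim is to elect a candidate whose total distance from the voters is small. With complete rankings, the best approximation factor available to a deterministic rule is $3$~\cite{ABP15,GHS20}.

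Complete rankings are often unavailable. Anagnostides, Fotakis, and Patsilinakos~\cite{AFP22a} bounded the distortion under three restrictions: the ballots are truncated, only a sample of the voters is consulted, or only a few head-to-head contests are held. Their arguments rely on LP duality and on matching theory. This paper replaces them with direct ones.

\subsection{Contributions \& Techniques}

Our principal subject is the following question.
\begin{quote}
\textit{How small can the distortion be if each voter ranks only $k$ of the $m$ candidates?}
\end{quote}
The upper bound of~\cite{AFP22a} is $6m/k+1$. Its proof builds a threshold digraph, splits the candidates into two classes, and finds a king vertex through several cases. It then invokes a lemma that Kempe~\cite{Kem20a} obtained by LP duality. We need none of these steps.

\begin{theorem}\label{thm:top}
For all $1\le k\le m$, there is a deterministic mechanism that reads only the top $k$ preferences of each voter and has distortion at most
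\[
\max\Big\{7,\ \frac{2m}{k}-1\Big\}\ \le\ \frac{6m}{k}+1 .
\]
\end{theorem}

The mechanism reads the ballots one position at a time. It stops when some candidate has appeared on a third of them, or when the ballots run out. If it stops at position $\ell$, the stopping rule forces $\ell$ candidates to lie near the optimal one. A voter who has the winner in her first $\ell$ positions cannot rank all of these above the winner. Hence the winner is near the optimum too.

For $m\ge4k$ the bound is optimal, since it equals the lower bound of Kempe~\cite{Kem20b}. For $m\ge 2k$ it also gives the bound $4m/k-1$, which~\cite{AFP22a} derived from a conjecture about matchings. We do not settle that conjecture itself.

The other two headline results of~\cite{AFP22a} also have short proofs, with no loss in the guarantees.

\begin{theorem}\label{thm:sample}
For all $\epsilon\in(0,4]$ and $\delta\in(0,1)$, there is a mechanism that samples the rankings of $\mathcal O((m+\log(1/\delta))/\epsilon^2)$ voters and, with probability at least $1-\delta$, elects a candidate of distortion at most $3+\epsilon$.
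\end{theorem}

The original proof estimates the sizes of maximum matchings through a decomposition of the electorate, and then applies a separate theorem on missing voters. We use one union bound and one integration.

\begin{theorem}\label{thm:knockout}
There is a deterministic mechanism that makes $m-1$ pairwise majority comparisons and has distortion at most $2\lceil\log_2 m\rceil+1$.
\end{theorem}

Here we keep the knockout mechanism of~\cite{AFP22a}. In place of Kempe's duality lemma for majority paths, we follow the total cost of the worse-off half of the voters.

\subsection{Related Work}

Kempe~\cite{Kem20a,Kem20b} proved the bounds $2m/k-1$ and $12m/k$ for top-$k$ ballots. Sun and Zhu~\cite{SZ26} recently determined the optimal distortion for $k=2$ by a reduction to special families of metrics. They cite $6m/k+1$ as the general upper bound, and we know of no other proof or improvement of it for general $k$. Apart from the quota, their majority-or-approval rule is the case $k=2$ of our mechanism.

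On complete rankings our mechanism is an old one: it is Bucklin's rule with a different quota, a form of fallback bargaining~\cite{BK01}. Anagnostides et al.~\cite{AFP22b} bounded the distortion of the majority version by $11$. Frank and Peters~\cite{FP26} improved this to $5$, using a fractional assignment obtained from Hall's theorem. Their work and that of Sun and Zhu are the closest to ours. Comparing two voters through an intermediate candidate, as they do and as we do in~\eqref{eq:support}, goes back to Munagala and Wang~\cite{MW19}. Skowron and Elkind~\cite{SE17} already used a ball around the optimum that holds a fixed fraction of the voters. What we add is the stop at position $k$ for general $k$, and an accounting that needs no assignment and is tight for short ballots.

For Theorem~\ref{thm:sample} we use the \PV{} rule of Kizilkaya and Kempe~\cite{KK22}, which simplified the distortion-$3$ theorem of Gkatzelis et al.~\cite{GHS20}. The property we extract from it is their matching condition in its veto-core form~\cite{KK23}. Integrating over the distance from the optimum is a technique of Charikar et al.~\cite{CR22,CRWW24}, and~\cite{CRWW24} applies it to \PV{} on the full electorate. Our observation is that this argument tolerates an additive sampling error. The potential behind Theorem~\ref{thm:knockout}, a sum of largest costs, appears as a fairness objective in Goel et al.~\cite{GKM17}.

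\section{Preliminaries}

Let $V$ be a set of $n$ voters and $C$ a set of $m$ candidates, all located in a space with metric $d$. Distinct agents may share a location. Voter $i$ has a strict ranking $\succ_i$ of $C$ with first choice $\topp(i)$. The metric is \emph{consistent} with the rankings if $a\succ_i b$ implies $d(i,a)\le d(i,b)$. A \emph{top-$k$ ballot} reveals the first $k$ positions of $\succ_i$; every unlisted candidate is ranked below every listed one.

The \emph{social cost} of $a\in C$ is $\SC(a)=\sum_{i\in V}d(i,a)$. A candidate $w$ has \emph{distortion} at most $\beta$ if $\SC(w)\le\beta\SC(x)$ for every $x\in C$ and every metric consistent with the rankings. A deterministic mechanism has distortion at most $\beta$ if its winner does on every profile of rankings.

In each proof we fix a consistent metric and a candidate $x$, and write
\[
r_i=d(i,x),\qquad\text{so that}\qquad \SC(x)=\sum_{i\in V}r_i .
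\]
If voter $j$ ranks $b$ at least as high as $x$, the triangle inequality gives
\begin{equation}\label{eq:basic}
d(b,x)\le d(j,b)+r_j\le 2r_j .
\end{equation}

\section{Deterministic Rules under Top Preferences}

We first recall the benchmark. It is used only to show that Theorem~\ref{thm:top} is tight for $m\ge4k$.

\begin{proposition}[\cite{Kem20b}]
Every deterministic mechanism that reads only top-$k$ ballots has worst-case distortion at least $2m/k-1$.
\end{proposition}

Let $s_\ell(a)$ be the number of voters who rank $a$ in their first $\ell$ positions, with $s_0(a)=0$.

\begin{mdframed}
\TB{} Mechanism\\
\textbf{Input}: The top-$k$ ballots\\
\textbf{Output}: Winner $w\in C$
\begin{enumerate}
\item Let $\ell$ be the least index in $\{1,\dots,k\}$ with $\max_a s_\ell(a)\ge n/3$. If there is none, let $\ell=k$.
\item Return a candidate $w$ that maximizes $s_\ell(w)$.
\end{enumerate}
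\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $S$ be the set of voters who rank $w$ in their first $\ell$ positions, and let $\lambda=\max\{3,\,m/k-1\}$. If the quota was reached, then $|S|\ge n/3$. Otherwise $\ell=k$, and $|S|\ge nk/m$ because $\sum_a s_k(a)=nk$. In both cases
\begin{equation}\label{eq:size}
n-|S|\le\lambda|S| .
\end{equation}

Let $\rho$ be the $\lceil n/3\rceil$-th smallest of the numbers $r_i$. At least $n/3$ voters have $r_i\le\rho$, and at least $2n/3$ have $r_i\ge\rho$. The choice of $\ell$ gives $s_{\ell-1}(x)<n/3$, so some voter $j$ with $r_j\le\rho$ does not have $x$ among her first $\ell-1$ candidates. By~\eqref{eq:basic}, those candidates together with $x$ are $\ell$ distinct candidates within distance $2\rho$ of $x$. A voter $i\in S$ ranks at most $\ell-1$ candidates above $w$, so one of these $\ell$ candidates, say $b$, is not ranked above $w$. Therefore
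\begin{equation}\label{eq:support}
d(i,w)\le d(i,b)\le r_i+2\rho\qquad\text{for every } i\in S.
\end{equation}

Let $\tau=\min_{i\in S}\max\{r_i-\rho,0\}$. Writing each $r_i$ as $\min\{r_i,\rho\}+\max\{r_i-\rho,0\}$ and summing, we get
\begin{equation}\label{eq:opt}
\SC(x)\ge \tfrac{2}{3}\,n\rho+|S|\,\tau .
\end{equation}
A voter $i\in S$ who attains $\tau$ has $r_i\le\rho+\tau$, so~\eqref{eq:support} gives $d(w,x)\le 2r_i+2\rho\le4\rho+2\tau$. Thus replacing $x$ by $w$ costs each voter outside $S$ at most $4\rho+2\tau$. By~\eqref{eq:support}, it costs each voter in $S$ at most $2\rho\le4\rho$. Using $\lambda\ge3$, \eqref{eq:size}, and~\eqref{eq:opt},
\[
\SC(w)-\SC(x)\le 4n\rho+2(n-|S|)\tau\le 2\lambda\Big(\tfrac23\,n\rho+|S|\,\tau\Big)\le2\lambda\SC(x).
\]
The distortion is therefore at most $2\lambda+1=\max\{7,\,2m/k-1\}$.
\end{proof}

\section{Sampling the Voters}

We draw $c$ voters independently and uniformly at random, and run the rule of~\cite{KK22} on their ballots. A voter who is drawn several times contributes several ballots.

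\begin{mdframed}
\PV{} Mechanism~\cite{KK22}\\
\textbf{Input}: The $c$ sampled rankings\\
\textbf{Output}: Winner $w\in C$
\begin{enumerate}
\item Each ballot places one token on its first choice.
\item Each ballot in turn removes one token from the candidate it ranks lowest among those that still hold a token.
\item Return the candidate $w$ from which the final token was removed.
\end{enumerate}
\end{mdframed}

We use the following case of Hoeffding's inequality.

\begin{lemma}[\cite{Hoe63}]\label{lem:hoeffding}
If $X_1,\dots,X_c$ are i.i.d.\ random variables in $[-1,1]$ with mean at least $\eta>0$, then $\mathbb P(X_1+\dots+X_c\le0)\le e^{-c\eta^2/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Set $\eta=\epsilon/(4+\epsilon)\ge\epsilon/8$ and $c=\lceil 2\eta^{-2}\ln(m2^m/\delta)\rceil$, which is of the stated order. For $a\in C$ and $B\subseteq C$, write $B\succ_i a$ if voter $i$ ranks every member of $B$ above $a$, and define
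\[
X_i(a,B)=\mathbf 1\{B\succ_i a\}-\mathbf 1\{\topp(i)\notin B\}.
\]
The winner $w$ holds a token before every removal. Hence a ballot with $B\succ_i w$ removes a token from outside $B$. The number of such tokens is the number of ballots with $\topp(i)\notin B$. So, for every $B$, the sum of $X_i(w,B)$ over the sample is at most $0$.

By Lemma~\ref{lem:hoeffding} and a union bound over the $m2^m$ pairs $(a,B)$, with probability at least $1-\delta$ no pair has both a nonpositive sample sum and a population mean of at least $\eta$. On this event,
\begin{equation}\label{eq:hall}
|\{i\in V: B\succ_i w\}|\le|\{i\in V:\topp(i)\notin B\}|+\eta n\qquad\text{for all }B\subseteq C.
\end{equation}

The event does not involve the metric, so we may now fix any consistent metric and any $x$. For $t\ge0$ take $B=\{b\in C:d(b,x)\le t\}$. If $d(i,w)-r_i>t$, then every $b\in B$ has $d(i,b)\le r_i+t<d(i,w)$, so $B\succ_i w$. If $\topp(i)\notin B$, then $2r_i>t$ by~\eqref{eq:basic}. Thus~\eqref{eq:hall} gives
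\[
|\{i\in V:d(i,w)-r_i>t\}|\le|\{i\in V:2r_i>t\}|+\eta n .
\]
Integrate over $0\le t\le d(w,x)$. Since $d(i,w)-r_i\le d(w,x)\le d(i,w)+r_i$ for all $i$, we obtain
\[
\SC(w)-\SC(x)\le2\SC(x)+\eta n\,d(w,x)\le2\SC(x)+\eta\big(\SC(w)+\SC(x)\big).
\]
Hence $\SC(w)\le\frac{3+\eta}{1-\eta}\SC(x)=(3+\epsilon)\SC(x)$.
\end{proof}

\section{Pairwise Comparisons}

Say that $a$ \emph{defeats} $b$ if at least half of the voters prefer $a$ to $b$. The \DR{} mechanism of~\cite{AFP22a} is a knockout tournament. Each round pairs up the surviving candidates, with one bye if their number is odd, and eliminates from each pair a candidate that the other defeats. It makes $m-1$ comparisons in $\lceil\log_2m\rceil$ rounds.

Let $h=\lceil n/2\rceil$, and let $F(a)$ be the sum of the $h$ largest of the distances $d(i,a)$, $i\in V$.

\begin{lemma}\label{lem:potential}
If $a$ defeats $b$, then $\SC(a)\le F(a)+F(b)$, and $F(a)\le F(b)+\SC(x)$ for every $x\in C$.
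\end{lemma}

\begin{proof}
Let $M$ be a set of $h$ voters who prefer $a$ to $b$, so that $\sum_{j\in M}d(j,a)\le F(b)$. The other $n-h\le h$ voters contribute at most $F(a)$ to $\SC(a)$, which proves the first inequality.

Let $H$ be a set of $h$ voters farthest from $a$. Pair the voters $i\in H\setminus M$ bijectively with the voters $j\in M\setminus H$. Each pair satisfies $d(i,a)\le r_i+r_j+d(j,a)$, and no voter is in two pairs. Summing over the pairs and adding the terms of $H\cap M$ gives
\[
F(a)\le\SC(x)+\sum_{j\in M}d(j,a)\le\SC(x)+F(b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knockout}]
Let $w$ be the winner of \DR{} and let $x\ne w$. Starting from $a_0=x$, let $a_t$ be the candidate that eliminated $a_{t-1}$, until $a_L=w$. These eliminations happen in distinct rounds, so $L\le\lceil\log_2m\rceil$. Since $F(x)\le\SC(x)$, Lemma~\ref{lem:potential} gives $F(a_t)\le(t+1)\SC(x)$ by induction. The same lemma then gives
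\[
\SC(w)\le F(a_L)+F(a_{L-1})\le(2L+1)\SC(x).\qedhere
\]
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:top} determines the optimal distortion for top-$k$ ballots when $m\ge4k$. For $k<m<4k$ it leaves the optimum between $\max\{3,\,2m/k-1\}$ and $7$. The exact values for $k=2$ in~\cite{SZ26} show that the lower of these bounds is not always the answer.

We also do not know whether the linear dependence on $m$ in Theorem~\ref{thm:sample} is necessary. It comes from guarding against all consistent metrics at once. For a single metric fixed before the sample is drawn, the proof uses only the at most $m$ balls around an optimal candidate, and so $\mathcal O(\log(m/\delta)/\epsilon^2)$ samples give that weaker guarantee.

\end{document}
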